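\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\f}{f}
\DeclareMathOperator{\Stress}{Stress}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{A short proof of the characterization of simplicial polytopes
with $\g_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevo and Novinsky showed that a prime homology $(d-1)$-sphere with $d\geq 4$
and $\g_2=1$ is a join of two simplex boundaries, or of a cycle and a simplex
boundary. We give a short proof, which treats all $d\geq 4$ at once and reads
the join off a single missing face. From rigidity theory it needs only the
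rigidity of triangulated $2$-spheres and the cone and gluing lemmas. In
particular, it does not use the characterization of the case $\g_2=0$.
\end{abstract}

\section{Introduction and results}\label{sec:intro}
For a $(d-1)$-dimensional simplicial complex $K$ with $\f_0(K)$ vertices and
$\f_1(K)$ edges, put
$$\g_2(K):=\f_1(K)-d\f_0(K)+\binom{d+1}{2}.$$
By Barnette's Lower Bound Theorem \cite{Barnette1,Barnette2}, this number is
nonnegative for boundaries of simplicial $d$-polytopes and for closed connected
triangulated $(d-1)$-manifolds, $d\geq 3$. Kalai \cite{Kalai} interpreted it as
the dimension of a space of stresses, and showed that for $d\geq 4$ it vanishes
only for the boundaries of stacked polytopes.

A \emph{missing face} of $K$ is an inclusion-minimal set of vertices that is
not a face. A homology $(d-1)$-sphere is \emph{prime} if it has no missing face
with $d$ vertices and is not the boundary of a simplex (which has $\g_2=0$).
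We write $\sigma^m$ for the $m$-simplex, $\partial$ for the boundary complex
and $*$ for the join. Our subject is the following result.

\begin{theorem}[{Nevo and Novinsky \cite[Theorem 1.3]{NN}}]\label{thm:main}
Suppose that $d\geq 4$ and that $K$ is a prime homology $(d-1)$-sphere with
$\g_2(K)=1$. Then, up to isomorphism, either
$K=\partial\sigma^i*\partial\sigma^{d-i}$ with $2\leq i\leq d-2$, or
$K=\partial\sigma^{d-2}*C$ with $C$ a cycle.
\end{theorem}

The theorem applies in particular to boundaries of simplicial polytopes, where
these joins correspond to free sums.

The original proof is an induction on $d$. The inductive step uses Kalai's
characterization of $\g_2=0$, his theorem on spheres whose vertex links are all
stacked, and the prime decomposition of a link. The base $d=4$ has two cases,
one of which requires contracting an edge of a homology sphere.
Zheng \cite[Section 4]{Zheng1} found a second proof for $d\geq 5$, valid for
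normal pseudomanifolds. It combines the characterization of $\g_2=0$ with a
retriangulation, McMullen's formula for the sum of the $g$-numbers of the
vertex links, and the Macaulay-type inequality
$\g_3\leq \g_2^{\langle 2\rangle}$. Recently Novik and Zheng \cite{NZ}
recovered the theorem from their results on $\g_k=1$, which rest on higher
stress spaces, a refined cone lemma and McMullen's formula; for $d=4$ they
quote the fact that flag $3$-spheres have $\g_2\geq 2$.

The proof below uses none of these tools. It never modifies $K$, never applies
the theorem to a link, and has no separate case $d=4$. We take any missing face
$T$ with at least three vertices. For each pair $e\subset T$, the closed star
of $T\setminus e$ turns out to contain every edge of $K$ except $e$. An edge
count then shows that all facets of $\partial T$ have the same link $L$, a
cycle or a simplex boundary, and so $K=\partial T*L$.

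Several ingredients are borrowed, although we prove them here. Obtaining a
stress from a missing face (Proposition \ref{prop:missing}) goes back to
\cite{Kalai}; see also \cite{Zheng2}. That every vertex participates in a
stress is \cite[Proposition 2.10]{NN}, and our Proposition \ref{prop:antistar}
is a shortened form of the antistar argument given there, freed from stacked
links. The closest precedent for the main argument is the treatment of a
missing triangle in a $3$-sphere in \cite[Proposition 3.2]{NN}, and the final
passage from equal links to a join is as in \cite[Lemma 4.1]{Zheng1}. We add
two observations. First, a missing face of any size at least three determines
$K$ directly, in every dimension; this removes the induction. Second, the
antistar argument also bounds a vertex degree, which forces such a face to
exist; this removes the edge contraction.

Section \ref{sec:background} collects standard facts, and Section
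\ref{sec:proof} contains the proof and two remarks on its scope.

\section{Background}\label{sec:background}
\paragraph{Homology spheres.}
All complexes are finite. For a face $F$ of $K$, the \emph{closed star} and the
\emph{link} are
$$\overline{\st}(F)=\{A\in K: A\cup F\in K\},\qquad
\lk(F)=\{A\in\overline{\st}(F): A\cap F=\emptyset\}.$$
For a finite set $T$, the complex of its proper subsets is $\partial T$.
A $(d-1)$-dimensional complex $K$ is a \emph{homology sphere} if $\lk(F)$ has
the integral homology of $S^{d-1-|F|}$ for all $F\in K$, including
$F=\emptyset$. (For other coefficients see Remarks \ref{rem}.) Links in $K$ are
then homology spheres too. Homology $1$-spheres are cycles, and homology
$2$-spheres are triangulations of $S^2$.

By the definition, every facet of $K$ has $d$ vertices, and every \emph{ridge}
(face with $d-1$ vertices) lies in exactly two facets; we call these two facets
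\emph{adjacent}. All links of positive dimension are connected, so by the usual
induction on dimension the facets form a connected graph under adjacency.

\begin{lemma}\label{lem:sphere}
Let $K$ be a homology $m$-sphere, $m\geq 1$.
\begin{enumerate}
\item[(a)] No proper subcomplex of $K$ is a homology $m$-sphere.
\item[(b)] If $K$ has at most $m+2$ vertices, then $K=\partial\sigma^{m+1}$.
\item[(c)] If $m\geq 2$ and $v$ is a vertex, then the facets avoiding $v$ are
connected under adjacency and cover all the vertices except $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
An $m$-cycle mod $2$ that contains a facet contains the adjacent ones, so the
only nonzero one is the sum of all facets. This gives (a). In (b), $K$ is a
subcomplex of $\partial\sigma^{m+1}$, and (a) applies.

For (c), take a connected component of the facets avoiding $v$. Its boundary
mod $2$ is a nonzero $(m-1)$-cycle in $\lk(v)$, so it contains every facet of
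$\lk(v)$. A facet of $\lk(v)$ lies in only one facet of $K$ avoiding $v$, so
there is only one component. Finally, a vertex $x\neq v$ lies in some facet
$F$; if $v\in F$, the other facet through $F\setminus\{v\}$ contains $x$ and
avoids $v$.
\end{proof}

\paragraph{Rigidity.}
We refer to \cite{AR1,AR2,Kalai} for this material. Fix a generic map $p$ from
a finite set $V$ to $\mathbb{R}^d$. To a pair $e=\{u,v\}\subseteq V$ assign the
vector $r_e\in(\mathbb{R}^d)^V$ with entries $p(u)-p(v)$ at $u$, $p(v)-p(u)$ at
$v$, and $0$ elsewhere. Let $H$ be a graph on $n\geq d$ of the points of $V$.
A \emph{stress} of $H$ is a linear dependence $\sum_e\omega(e)r_e=0$ among the
vectors of its edges. Stresses form a vector space $\Stress(H)$, and a stress
of a subgraph is a stress of $H$. A vertex \emph{participates} in $\omega$ if
it lies on an edge $e$ with $\omega(e)\neq 0$.

The vectors of all pairs of vertices of $H$ span a space of dimension
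$dn-\binom{d+1}{2}$, and $H$ is (generically) \emph{$d$-rigid} if the vectors
of its edges already span this space. Thus a graph with a $d$-rigid spanning
subgraph is $d$-rigid, and
\begin{equation}\label{eq:count}
\f_1(H)-d\f_0(H)+\binom{d+1}{2}=\dim\Stress(H)\geq 0
\qquad\text{if $H$ is $d$-rigid.}
\end{equation}
We quote three classical facts.

\begin{lemma}\label{lem:classical}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Gluck \cite{Gluck})} The graph of a triangulated $2$-sphere
is $3$-rigid.
\item[(b)] \textup{(Cone Lemma \cite{Whiteley})} Joining a new vertex to all
vertices of a $d$-rigid graph gives a $(d+1)$-rigid graph.
\item[(c)] \textup{(Gluing Lemma \cite{AR2})} The union of two $d$-rigid graphs
with at least $d$ common vertices is $d$-rigid.
\end{enumerate}
\end{lemma}

They have the following well-known consequence \cite{Kalai}.

\begin{lemma}\label{lem:star}
If $F$ is a face of a homology $(d-1)$-sphere $K$ and $|F|\leq d-3$, then the
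graph of $\overline{\st}(F)$ is $d$-rigid. In particular, for $d\geq 3$ the
graph of $K=\overline{\st}(\emptyset)$ is $d$-rigid.
\end{lemma}
\begin{proof}
If $|F|=d-3$, apply Gluck's theorem to $\lk(F)$ and cone $d-3$ times. For
smaller $F$ use downward induction on $|F|$. The complex $\overline{\st}(F)$ is
the union of the stars $\overline{\st}(F\cup\{w\})$ over the vertices $w$ of
the connected complex $\lk(F)$. The stars of two neighbors in $\lk(F)$ share a
facet of $K$, so the Gluing Lemma applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Throughout this section $d\geq 4$, and $K$ is a prime homology $(d-1)$-sphere
with vertex set $V$ and graph $G$. Rigid means $d$-rigid. Call a missing face
\emph{large} if it has at least three vertices. A large missing face $T$
satisfies
$$3\leq |T|\leq d-1,$$
since primeness excludes $|T|=d$, and $|T|=d+1$ would give $K=\partial T$ by
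Lemma \ref{lem:sphere}(a). The two propositions below deal with the vertices
that do, and that do not, lie in a large missing face.

\begin{proposition}\label{prop:missing}
Let $T$ be a large missing face, let $e\subset T$ be a pair, and let $S_e$ be
the graph of $\overline{\st}(T\setminus e)$. Then $S_e$ is a rigid subgraph of
$G-e$ containing both ends of $e$, and the subgraph $S_e+e$ of $G$ has a stress
that is nonzero on $e$.
\end{proposition}
\begin{proof}
As $|T\setminus e|\leq d-3$, the graph $S_e$ is rigid by Lemma \ref{lem:star}.
The proper subsets of $T$ are faces, so $e$ is an edge of $G$ with both ends in
$S_e$. It is not an edge of $S_e$, because $T\notin K$. By rigidity, $r_e$ is a
linear combination of the vectors of the edges of $S_e$.
\end{proof}

\begin{proposition}\label{prop:antistar}
If a vertex $v$ lies in no large missing face, then $\deg v\geq d+1$ and $G-v$
is rigid.
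\end{proposition}
\begin{proof}
Let $N$ be the set of neighbors of $v$. We first note that
\begin{equation}\label{eq:induced}
\text{every face $F$ of $K$ with $F\subseteq N$ belongs to $\lk(v)$.}
\end{equation}
Indeed, a missing face inside $F\cup\{v\}$ would contain $v$, and would be
large since $F\subseteq N$.

If $|N|\leq d$, then $|N|=d$ and $\lk(v)=\partial N$ by Lemma
\ref{lem:sphere}(b). By \eqref{eq:induced}, $N$ is then a missing face of $K$,
contrary to primeness. So $\deg v\geq d+1$.

By Lemma \ref{lem:sphere}(c), list the facets avoiding $v$ as $F_1,\dots,F_t$,
so that each $F_i$ with $i>1$ is adjacent to some $F_j$ with $j<i$. The ridge
$F_i\cap F_j$ lies in no third facet, so it is not in $\lk(v)$. By
\eqref{eq:induced} it has a vertex $w_i\notin N$. The star
$\overline{\st}(w_i)$ avoids $v$, contains $F_i$ and $F_j$, and has a rigid
graph. Start with the complete graph on $F_1$ and add the graphs of
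$\overline{\st}(w_2),\dots,\overline{\st}(w_t)$ in turn. Each shares the $d$
vertices of the corresponding $F_j$ with the graph built so far. By the Gluing
Lemma we obtain a rigid subgraph of $G-v$, and it is spanning by Lemma
\ref{lem:sphere}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now let $\g_2(K)=1$. By Lemma \ref{lem:star} and \eqref{eq:count}, $G$ has a
nonzero stress $\omega$, unique up to a scalar. Also by \eqref{eq:count}, for
any vertex $v$,
\begin{equation}\label{eq:degree}
d+1-\deg v=\dim\Stress(G-v)\geq 0\qquad\text{if $G-v$ is rigid.}
\end{equation}

\smallskip\noindent
\emph{Step 1: every vertex participates in $\omega$.}
For a vertex in a large missing face, this follows from Proposition
\ref{prop:missing}. For any other vertex $v$, Proposition \ref{prop:antistar}
and \eqref{eq:degree} give $\deg v=d+1$ and $\Stress(G-v)=0$. So $v$
participates as well.

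\smallskip\noindent
\emph{Step 2: there is a large missing face.}
If not, every clique of $G$ is a face and, as we just saw, every vertex has
degree $d+1$. Take a facet $F$ and $v\in F$. For $x\in F\setminus\{v\}$, let
$(F\setminus\{x\})\cup\{x'\}$ be the other facet through $F\setminus\{x\}$.
Since $F\cup\{x'\}$ is not a face, $x$ is the unique vertex of $F$ not adjacent
to $x'$. Hence the vertices $x'$ are $d-1$ distinct neighbors of $v$ outside
$F$, and $\deg v\geq 2(d-1)>d+1$, a contradiction.

\smallskip
Fix a large missing face $T$ and put $U=V\setminus T$. For $b\in T$ let
$L_b=\lk(T\setminus\{b\})$. This is a homology sphere of dimension $d-|T|$, and
its vertices lie in $U$ because $T\notin K$.

\smallskip\noindent
\emph{Step 3: every $L_b$ has vertex set $U$.}
For a pair $e\subset T$, the stress of $S_e+e$ given by Proposition
\ref{prop:missing} is a nonzero multiple of $\omega$. By Step 1, $S_e$
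therefore contains all of $V$. Being rigid, it has at least
$d|V|-\binom{d+1}{2}=\f_1(K)-1$ edges, so
$$S_e=G-e\qquad\text{for every pair } e\subset T.$$
Let $x\in U$, and choose distinct $a,c\in T\setminus\{b\}$. As $x$ is a vertex
of $S_{\{b,c\}}$, the set $(T\setminus\{b,c\})\cup\{x\}$ is a face, and it
contains $\{a,x\}$. So $\{a,x\}$ is an edge of $G$ other than $\{a,b\}$, and
hence an edge of $S_{\{a,b\}}$. This says that $(T\setminus\{b\})\cup\{x\}$ is
a face, as required.

In particular, each vertex of $T$ is adjacent to all other vertices of $K$.

\smallskip\noindent
\emph{Step 4: $L_b$ does not depend on $b$.}

Case 1: $|T|=d-1$. Then
$$\f_1(K)=d(d-1+|U|)-\binom{d+1}{2}+1=\binom{d-1}{2}+d|U|.$$
Exactly $\binom{d-1}{2}+(d-1)|U|$ edges meet $T$, which leaves $|U|$ edges
inside $U$. Since $L_b$ is a cycle through all of $U$, it is the subgraph of
$G$ induced on $U$.

Case 2: $|T|\leq d-2$. The graph of $\overline{\st}(T\setminus\{b\})$ is rigid
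by Lemma \ref{lem:star}, and its vertex set is $V\setminus\{b\}$ by Step 3. So
$G-b$ is rigid, and \eqref{eq:degree} gives $|V|-1=\deg b\leq d+1$. Thus
$|U|\leq d-|T|+2=\dim L_b+2$. By Lemma \ref{lem:sphere}(b), equality holds and
$L_b=\partial U$.

\smallskip
Let $L$ be the common link. Then $\partial T*L$ is a $(d-1)$-sphere contained
in $K$, so $K=\partial T*L$ by Lemma \ref{lem:sphere}(a). In Case 1 this is the
join of $\partial\sigma^{d-2}$ with a cycle. In Case 2 it is
$\partial\sigma^i*\partial\sigma^{d-i}$, where $i=|T|-1$ satisfies
$2\leq i\leq d-3$.
\end{proof}

\begin{remarks}\label{rem}
(1) Propositions \ref{prop:missing} and \ref{prop:antistar} assume nothing
about $\g_2(K)$. With \eqref{eq:count}, they show that every prime homology
sphere of dimension at least $3$ has $\g_2\geq 1$. Recall that a homology
sphere is a connected sum of prime homology spheres and simplex boundaries, and
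that $\g_2$ is additive over the summands (see \cite[Section 1]{NN}). So
Kalai's characterization of the homology spheres with $\g_2=0$ is a by-product
of the proof. So is \cite[Corollary 1.4]{NN}: those with $\g_2=1$ arise from
the joins in Theorem \ref{thm:main} by repeated stacking.

(2) A \emph{normal pseudomanifold} is a pure complex in which every ridge lies
in exactly two facets and all links of positive dimension, including the
complex itself, are connected. Homology spheres over any field, or any nonzero
commutative ring, are examples. The whole proof applies to this class, with one
change. In Lemma \ref{lem:star} a two-dimensional link may be any closed
connected surface, and Gluck's theorem is replaced by Fogelsanger's theorem
\cite{Fogelsanger} that the graph of such a triangulated surface is $3$-rigid.
Hence Theorem \ref{thm:main} holds for prime normal $(d-1)$-pseudomanifolds for
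all $d\geq 4$. For $d\geq 5$ this extension is due to Zheng \cite{Zheng1}; for
three-dimensional normal pseudomanifolds with small $\g_2$, see Basak and
Swartz \cite{BS}.
\end{remarks}

\end{document}
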